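# The sharp threshold and critical window for sparse linear dependencies in random sign matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferber, Sah, Sawhney and Zhu located, up to a factor $(\log n)^{\omega(1)}$, the number $d$ of columns at which a random $n\times d$ sign matrix first has $s=\alpha n$ linearly dependent columns. They asked for this threshold up to a factor $1+o(1)$. We determine it, with an explicit constant, for all $\Omega(n)\le s\le n-300\log n$. When $s/n$ is bounded away from $0$ and $1$, we also determine the critical window and prove a Poisson limit law in it. The coefficients of the first dependency follow a discrete Gaussian law on $\mathbb Z\setminus\{0\}$.

## 1. Introduction

Let $M_{n,d}$ be an $n\times d$ matrix with independent uniform $\pm1$ entries. A matrix is *$s$-robust* if every set of at most $s$ columns is linearly independent over $\mathbb R$. Its *Kruskal rank* $\operatorname{kr}$ is the largest such $s$. A *circuit* is a minimal dependent set of columns. The *relation* of a circuit is the primitive integer kernel vector supported on it, which is unique up to sign. We write whp for "with probability tending to $1$ as $n\to\infty$".

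### Previous results

Fix $\alpha\in(0,1)$ and let $s=\alpha n$. Ferber, Sah, Sawhney and Zhu [5, Theorem 1.2] proved that whp $M_{n,d}$ is

- $s$-robust if $d\le n^{1+1/(2\alpha)}(\log n)^{-\omega(1)}$, and
- not $s$-robust if $d\ge n^{1+1/(2\alpha)}(\log n)^{\omega(1)}$.

They expected that the gap could be reduced to a constant factor, and asked for the threshold up to a factor $1+o(1)$. To our knowledge, theirs are the best bounds previously known.

The probability that one given set of at most $n$ columns is dependent is now known asymptotically, through work of Kahn, Komlós and Szemerédi [9], Tikhomirov [12], Xie [13], and Hu, Song and Wu [8]. Those results concern probabilities of size $2^{-n+o(n)}$. Here there are $e^{\Theta(n\log n)}$ sets of columns, so we need sharp estimates for much rarer events.

### New results

Put $\mathbb Z_*=\mathbb Z\setminus\{0\}$. For $\beta>0$ and $0<\alpha\le1$ define
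$$Z(\beta)=\sum_{x\in\mathbb Z_*}e^{-\beta x^2},\qquad G(\alpha)=\sup_{\beta>0}\beta^{1/(2\alpha)}Z(\beta).$$
With $\alpha=s/n$, let
$$d_*(n,s)=c_*(\alpha)\,n^{1+1/(2\alpha)},\qquad c_*(\alpha)=\frac{\alpha}{eG(\alpha)}\Big(\frac{\pi}{4e}\Big)^{1/(2\alpha)}.$$
The function $c_*$ is continuous on $(0,1]$, and $c_*(1)=1/(2e^{3/2})$.

**Theorem 1 (sharp threshold).** Fix $\alpha_0,\varepsilon\in(0,1)$, and let $\alpha_0n\le s\le n-300\log n$.

(a) If $d\le(1-\varepsilon)d_*(n,s)$, then whp $M_{n,d}$ is $s$-robust.

(b) If $d\ge(1+\varepsilon)d_*(n,s)$, then whp $M_{n,d}$ is not $s$-robust.

For $s=n/2$ the threshold is about $0.0677n^2$. By comparison, the expected number of all-ones relations, which were used in [5], reaches $1$ only at about $0.1445n^2$.

The upper limit on $s$ is optimal apart from the constant $300$. If $d\ge2^jn$ with $1\le j<n$, then some $n$ columns agree up to sign in the first $j+1$ rows. So every sign matrix satisfies
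$$d\ge2^jn\ \Longrightarrow\ \operatorname{kr}\le n-j.\tag{1}$$
Hence (a) fails when $n-s\le0.49\log_2n$.

To describe the window, let $\mu_\beta(x)=e^{-\beta x^2}/Z(\beta)$ for $x\in\mathbb Z_*$. Let $m_2,m_4$ be the second and fourth moments of $\mu_\beta$, and put
$$\kappa(\beta)=\beta m_2-\beta^2(m_4-m_2^2).$$
We will show that $\kappa>0$, and that for $\alpha<1$ the supremum defining $G(\alpha)$ is attained at the unique solution $\beta_\alpha$ of $2\alpha\beta m_2=1$. Evaluating at $\beta=\beta_\alpha$, set
$$A(\alpha)=\frac{\exp(-\alpha\beta^2m_4)}{4\sqrt{2\alpha\kappa}}.$$
For $1\le s\le n$, let $\Pi(n,s)$ be the probability that the columns of $M_{n,s}$ form a circuit, and put
$$W(n,s)=G(s/n)^s\Big(\frac{4e}{\pi n}\Big)^{n/2}=\Big(\frac{s}{e\,d_*(n,s)}\Big)^s.$$

**Theorem 2 (critical window).** Fix $\alpha_0>0$, let $\alpha=s/n\in[\alpha_0,1-\alpha_0]$, and put $\Lambda=\binom dsA(\alpha)W(n,s)$.

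(a) $\Pi(n,s)=(1+o(1))A(\alpha)W(n,s)$.

(b) If $\Lambda\to\lambda\in(0,\infty)$, then the number of circuits of size at most $s$ in $M_{n,d}$ converges in distribution to $\operatorname{Poisson}(\lambda)$. Whp they all have size exactly $s$. For each fixed $x\in\mathbb Z_*$, whp each of their relations has $(\mu_{\beta_\alpha}(x)+o(1))s$ coefficients equal to $x$.

(c) Uniformly in $d$, the probability that $M_{n,d}$ is $s$-robust is $e^{-\Lambda}+o(1)$. In particular, for fixed $y\in\mathbb R$ it tends to $e^{-e^y}$ when
$$d=\frac s2+d_*(n,s)\left(1+\frac{y+\log\big(\sqrt{2\pi s}/A(\alpha)\big)}{s}\right)+O(1).\tag{2}$$

Our estimates also show that the Kruskal rank drops abruptly at $d=n^{3/2}/(2e^{3/2})$.

**Corollary 3.** Fix $\varepsilon>0$ and put $\lambda_c=1/(2e^{3/2})$.

(a) If $2n\le d\le(\lambda_c-\varepsilon)n^{3/2}$, then whp $n-\operatorname{kr}(M_{n,d})=\Theta(\log(d/n))$.

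(b) If $d/n^{3/2}\to\lambda\in(\lambda_c,\infty)$, then whp $n-\operatorname{kr}(M_{n,d})=(2\log(\lambda/\lambda_c)+o(1))\,n/\log n$.

(c) If $n^{3/2+\varepsilon}\le d\le n^{1/\varepsilon}$, then $\operatorname{kr}(M_{n,d})$ is whp one of two consecutive deterministic values.

### Method and credit

The main new tool is Theorem 7, an inverse Littlewood–Offord theorem with the Gaussian constant $\sqrt{2/\pi}$ that holds down to exponentially small probabilities.

Its proof uses Halász's level sets [7] and the dual-set argument of Tao–Vu [11] and Nguyen–Vu [10]. Counting vectors over $\mathbb F_p$ follows Ferber, Jain, Luh and Samotij [4]. Describing a set by a small random sample is in the spirit of Campos, Mattos, Morris and Morrison [1]. We obtain the exact constant by finding a level set with doubling close to $2$ and applying Freiman's $2.4$ theorem. Section 5 extends the second moment argument of [5] to general coefficients and to all moments.

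## 2. Preliminaries

Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $n$ is large. Constants $c,C>0$ and implied constants may depend on fixed parameters. Estimates are uniform in all other parameters.

Let $\xi$ be a uniform sign vector. Write
$$q(a^1,\dots,a^r)=\mathbb P(\xi\cdot a^i=0\text{ for all }i),\qquad q_p(a)=\mathbb P(\xi\cdot a\equiv0\bmod p).$$
We use three classical results, in which $p$ is prime.

- **Erdős [3].** If a real vector $a$ has $j\ge1$ nonzero entries, then $\mathbb P(\xi\cdot a=x)\le\min(1/2,j^{-1/2})$ for every $x$.
- **Cauchy–Davenport.** If $\emptyset\ne T\subseteq\mathbb F_p$ and the $j$-fold sumset $jT$ is not $\mathbb F_p$, then $|jT|-1\ge j(|T|-1)$.
- **Freiman [6] (see also [2]).** If $T\subseteq\mathbb F_p$, $|T|<p/35$ and $|T+T|\le2.4|T|-3$, then $T$ lies in an arithmetic progression with at most $|T+T|-|T|+1$ terms.

For fixed $C\ge1$, splitting the sum at $j=\sqrt n$ shows that
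$$\sum_{1\le j\le n/(16C)}n^{Cj}\min\big(2/3,\,Cj^{-1/2}\big)^{n/2}=o(1).\tag{3}$$

**Lemma 4.** The function $u\mapsto\log Z(e^u)$ has second derivative $-\kappa(e^u)<0$. For $\alpha<1$, the supremum defining $G(\alpha)$ is attained only at the unique solution $\beta_\alpha$ of $2\alpha\beta m_2=1$. Both $\beta_\alpha$ and $G$ are smooth on $(0,1)$. Moreover $G$ is continuous on $(0,1]$, and $G(1)=\sqrt\pi$.

*Proof.* With $\beta=e^u$, the first two derivatives are $-\beta m_2$ and $-\kappa(\beta)$. For $\beta\ge1$,
$$\beta(m_4-m_2^2)\le\beta\,\mathbb E_{\mu_\beta}(x^2-1)^2\le\sum_{x\ge2}\beta(x^2-1)^2e^{-\beta(x^2-1)}<\tfrac12<m_2.$$
Here we used that the last sum decreases for $\beta\ge1$ and is below $0.48$ at $\beta=1$. So $\kappa>0$ in this range.

For $\beta\le1$, put $\sigma=\sqrt{\pi/\beta}$, $y_j=\pi^2j^2/\beta$ and $\theta_l=\sum_{j\in\mathbb Z}y_j^le^{-y_j}$. Poisson summation gives $Z=\sigma\theta_0-1$. Differentiating in $u$ gives
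$$Z'=\sigma(\theta_1-\theta_0/2),\qquad Z''=\sigma(\theta_2-2\theta_1+\theta_0/4).$$
Since $\theta_2\ge2\theta_1$,
$$Z^2\kappa=\sigma^2(\theta_1^2+\theta_0\theta_1-\theta_0\theta_2)+\sigma(\theta_2-2\theta_1+\theta_0/4)\ge\sigma\theta_0(1/4-\sigma\theta_2).$$
Now $\sigma\theta_2=2\pi^{9/2}\beta^{-5/2}\sum_{j\ge1}j^4e^{-\pi^2j^2/\beta}$ increases on $(0,1]$ and is below $0.02$ at $\beta=1$. So again $\kappa>0$.

We have $\sqrt{\pi/\beta}-1\le Z(\beta)\le\sqrt{\pi/\beta}$, and $Z$ decays exponentially at infinity. Hence $G(1)=\sqrt\pi$, and for $\alpha<1$ the supremum is attained. Strict concavity and the implicit function theorem give uniqueness and smoothness. Finally, $\log G$ is a finite-valued supremum of affine functions of $1/\alpha\in[1,\infty)$. It is therefore convex and lower semicontinuous in $1/\alpha$, and hence continuous. ∎

In particular, $W(n,s)=e^{O(n)}s^{-n/2}$ when $s/n$ is bounded below. If $s/n$ and $t/n$ lie in a fixed compact subset of $(0,1)$, then
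$$W(n,t)=e^{O(|s-t|)}W(n,s).\tag{4}$$

**Lemma 5.** For $1\le s\le m$ and $y>0$, at most $y^mW(m,s)$ vectors $b\in\mathbb Z_*^s$ satisfy $\|b\|\le\sqrt{2/\pi}\,y$.

*Proof.* For every $\beta>0$ their number is at most
$$e^{2\beta y^2/\pi}Z(\beta)^s\le e^{2\beta y^2/\pi}\beta^{-m/2}G(s/m)^s.$$
Take $\beta=\pi m/(4y^2)$. ∎

For a nonzero vector $b$ of any length, put $w(b)=(2/\pi)^{n/2}\|b\|^{-n}$. This is the Gaussian approximation to $q(b)^n$. For $b\in\mathbb Z_*^s$ and $\alpha=s/n$, the Gamma integral gives
$$w(b)=\frac{(2/\pi)^{n/2}}{\Gamma(n/2)}\int_0^\infty\big(\beta^{1/(2\alpha)}Z(\beta)\big)^s\mu_\beta^{\otimes s}(b)\,\frac{d\beta}{\beta}.\tag{5}$$

**Lemma 6.** Let $\alpha=s/n$ lie in a fixed compact subset of $(0,1)$. Then
$$\sum_{b\in\mathbb Z_*^s}w(b)=(1+o(1))\frac{W(n,s)}{\sqrt{2\alpha\kappa(\beta_\alpha)}}.$$
If $b\in\mathbb Z_*^s$ is chosen with probability proportional to $w(b)$, then the following hold.

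(i) There is a constant $\gamma_0>0$ such that, with probability at least $1-e^{-\gamma_0n}$, we have $\|b\|^2\le n/\gamma_0$ and at least $\gamma_0n$ entries of $b$ are $\pm1$. We call such vectors *tame*.

(ii) For each fixed function $F$ of polynomial growth, $s^{-1}\sum_iF(b_i)-\mathbb E_{\mu_{\beta_\alpha}}F\to0$ in probability.

(iii) The sum $\sum_ib_i$ is even with probability $1/2+o(1)$.

*Proof.* By (5), the law of $b$ is a mixture of the measures $\mu_\beta^{\otimes s}$. The variable $u=\log\beta$ has density proportional to $e^{s\phi(u)}$, where $\phi(u)=u/(2\alpha)+\log Z(e^u)$.

By Lemma 4, $\phi$ is strictly concave with a nondegenerate maximum at $\log\beta_\alpha$. Laplace's method gives
$$\int e^{s\phi(u)}\,du\sim G(\alpha)^s\sqrt{2\pi/(s\kappa(\beta_\alpha))}.$$
Together with $\Gamma(n/2)\sim\sqrt{4\pi/n}\,(n/2e)^{n/2}$, this proves the formula.

By concavity, $\beta$ lies outside any fixed neighbourhood of $\beta_\alpha$ with exponentially small probability. Given $\beta$, the entries of $b$ are independent, their squares have an exponential moment, and each takes both parities. Now (i), (ii) and (iii) follow from Chernoff's bound, Chebyshev's inequality and $|\mathbb E_{\mu_\beta}(-1)^x|<1$, respectively. ∎

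## 3. A sharp inverse Littlewood–Offord theorem

**Theorem 7.** For each $\varepsilon\in(0,1)$ there is an integer $L$ such that the following holds for all large $s$. Let $p\le e^{s/300}$ be prime, let $\rho\le1$, and suppose that $K:=\rho p\ge s$. Then all but at most
$$p^{34\log K}\Big(\frac{\varepsilon}{\rho\sqrt s}\Big)^s$$
of the vectors $a\in(\mathbb F_p^\times)^s$ with $q_p(a)\ge\rho$ have the following property. Some nonzero multiple of $a$, with $L$ coordinates deleted, is the reduction modulo $p$ of a vector $b\in\mathbb Z_*^{s-L}$ satisfying
$$\|b\|\le(1+\varepsilon)\frac{\sqrt{2/\pi}}{\rho}.$$

We call $b$ a *witness* for $a$. Since $s\le p$, a given $b$ is a witness for at most $p^{2L+1}$ vectors.

For $x\in\mathbb F_p$, let $\langle x\rangle$ be the distance from $x/p$ to $\mathbb Z$. Given $a\in(\mathbb F_p^\times)^s$ with $p\ge s\ge3$, put
$$f(t)=\Big(\sum_i\langle ta_i\rangle^2\Big)^{1/2},\qquad B(r)=\{t\in\mathbb F_p:f(t)\le r\},\qquad V(r)=|B(r)|.$$
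The function $f$ is even and subadditive, so $jB(r)\subseteq B(jr)$.

Let $\omega(r)=\pi^2re^{-\pi^2r^2/2}$. Then $\int_0^\infty\omega=1$ and $\int_0^\infty r\omega(r)\,dr=1/\sqrt{2\pi}$. Fourier inversion, the substitution $2t\mapsto t$, and the inequality $\cos\pi y\le e^{-\pi^2y^2/2}$ for $|y|\le1/2$ give
$$p\,q_p(a)\le\sum_{t\in\mathbb F_p}\prod_i|\cos(\pi ta_i/p)|\le\sum_te^{-\pi^2f(t)^2/2}=\int_0^\infty V(r)\omega(r)\,dr.\tag{6}$$

The average of $f(t)^2$ is $s(p^2-1)/(12p^2)>s/16$, so $B(\sqrt s/4)\ne\mathbb F_p$. Cauchy–Davenport and (6) therefore give
$$V(r)\le1+8rp/\sqrt s\quad(r>0),\qquad q_p(a)\le4/\sqrt s.\tag{7}$$

**Lemma 8.** Let $U\ge6$ and $1\le r\le\sqrt{s/200}$. The number of $a\in(\mathbb F_p^\times)^s$ with $V(r)\ge U$ is at most
$$p^{33\log U+100r^2}\Big(\frac{1200\,rp}{U\sqrt s}\Big)^s.$$

*Proof.* Fix such an $a$. By Parseval's identity, at most $4p/U$ elements $x$ satisfy $\mathbb E_{t\in B(r)}\cos(2\pi tx/p)\ge1/2$.

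Choose $t_1,\dots,t_\ell$ independently and uniformly from $B(r)$, where $\ell=\lceil32\log U\rceil$. For each of the other elements $x$, Hoeffding's inequality shows that
$$\ell^{-1}\sum_j\cos(2\pi t_jx/p)\ge3/4$$
has probability at most $e^{-\ell/32}\le1/U$. So we can fix the $t_j$ such that this inequality holds for at most $5p/U$ elements of $\mathbb F_p$ in total.

Put $g(x)=(\ell^{-1}\sum_j\langle t_jx\rangle^2)^{1/2}$. Since $\cos2\pi y\ge1-2\pi^2y^2$ and each $t_j$ lies in $B(r)$,
$$|\{g\le1/10\}|\le5p/U<p,\qquad\sum_ig(a_i)^2\le r^2.$$
The function $g$ is subadditive. For $0<u\le1/10$, Cauchy–Davenport with $\lfloor1/(10u)\rfloor\ge1/(20u)$ summands shows that at most $100up/U$ nonzero elements satisfy $g\le u$.

List the nonzero elements of $\{g\le1/10\}$ in increasing order of $g$, breaking ties by a fixed rule. The position $z(x)\ge1$ of $x$ in this list is then at most $100g(x)p/U$.

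At most $k=\lfloor100r^2\rfloor\le s/2$ coordinates have $g(a_i)>1/10$. Choose a set $E$ of $k$ coordinates containing them. Then $a$ is determined by $t_1,\dots,t_\ell$, the set $E$, the restriction $a|_E$, and the vector $(z(a_i))_{i\notin E}$. The first three items have at most $p^{\ell+k}2^s$ possibilities.

The last item is a vector of $s-k$ positive integers of norm at most $R=100rp/U$. In particular $R\ge\sqrt{s/2}$. The number of such vectors is at most the volume of the ball of radius $R$ in $\mathbb R^{s-k}$, which is at most
$$\big(2\pi eR^2/(s-k)\big)^{(s-k)/2}\le(6R/\sqrt s)^s.$$
Multiplying these bounds proves the lemma. ∎

*Proof of Theorem 7.* Choose $\tau\in(0,1/10]$ with $(1-\tau)^{-2}\le1+\varepsilon$, and put $D=1200/\varepsilon$. Choose $R_0\ge1$ and a positive integer $k$ such that
$$D\int_{R_0}^\infty e^{(r+1)^2}\omega(r)\,dr\le\tau/2,\qquad(1+\tau/2)^k\ge D.$$
Put $R_1=R_0/\tau$, $R_2=2^kR_1$ and $L=\lceil80R_2^2\rceil$. These numbers depend only on $\varepsilon$. Let $r_*=\lfloor\sqrt{s/200}\rfloor$.

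**Step 1: the exceptions.** Call $a$ exceptional if $V(R_2)\ge DKR_2$, or if $V(r)\ge DKe^{r^2}$ for some integer $1\le r\le r_*$. Apply Lemma 8 to each of these conditions. For those of the second kind, note that
$$p^{133r^2}(re^{-r^2})^s\le(re^{-r^2/2})^s\le1.$$
So each condition holds for at most $p^{33\log K+O_\varepsilon(1)}(\varepsilon/(\rho\sqrt s))^s$ vectors. There are at most $p$ conditions, and $K\ge s$ is large. This gives the stated bound on the number of exceptions.

From now on $a$ is not exceptional and $q_p(a)\ge\rho$.

**Step 2: a level set with small doubling.** We have
$$\int_{R_0}^\infty V\omega\le\tau K/2+pe^{-\pi^2r_*^2/2}\le\tau K/2+1.$$
So (6) gives $\int_0^{R_0}(V-1)\omega\ge(1-\tau)K$.

By (7), $V(R_2)<p/35$. For $0<r\le R_0$ and $R_1\le R\le R_2$, Cauchy–Davenport gives
$$V(R)-1\ge\lfloor R/r\rfloor(V(r)-1)\ge(1-\tau)\frac Rr(V(r)-1).$$
Multiply by $r\omega(r)$ and integrate over $(0,R_0]$. This yields
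$$V(R)-1\ge(1-\tau)^2\sqrt{2\pi}\,KR\qquad(R_1\le R\le R_2).\tag{8}$$
In particular $V(R_1)\ge KR_1$, whereas $V(R_2)<DKR_2$. By the choice of $k$, some $R=2^jR_1$ with $0\le j<k$ satisfies $V(2R)\le(2+\tau)V(R)$.

**Step 3: the witness.** Put $T=B(R)$. By Freiman's theorem, $T$ lies in a progression with at most $(1+\tau)|T|+1$ terms. Replacing $a$ by a nonzero multiple, we may assume that the common difference is $1$.

The set $T$ is symmetric, contains $0$, and has size less than $p/35$. We may therefore regard it as a symmetric set of integers. Its largest element $N$ satisfies
$$|T|-1\le2N\le(1+\tau)|T|.$$

Suppose that $\langle a_i\rangle>1/(2N)$. The usual bound for the Dirichlet kernel gives
$$\Big|\sum_{|t|\le N}\cos(2\pi ta_i/p)\Big|\le\frac1{2\langle a_i\rangle}<N.$$
Hence
$$\sum_{t\in T}\cos(2\pi ta_i/p)\le N+(2N+1-|T|)\le\tfrac34|T|,$$
and so $\mathbb E_{t\in T}\langle ta_i\rangle^2\ge1/(8\pi^2)>1/80$. Since $\mathbb E_{t\in T}f(t)^2\le R^2$, there are at most $L$ such indices $i$.

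Delete $L$ coordinates including these. Represent the others by integers $b_i$ with $|b_i|\le p/(2N)$. Then $\langle Na_i\rangle=N|b_i|/p$. Using $N\in T$ and (8), we obtain
$$\|b\|\le\frac{pR}N\le\frac{2pR}{|T|-1}\le(1-\tau)^{-2}\frac{\sqrt{2/\pi}}\rho.\qquad∎$$

## 4. Below the threshold

Suppose that the columns of $M_{n,s}$ form a circuit with relation $a$, where $s\le n$. All entries of $a$ are nonzero, and some $s-1$ rows determine $a$ up to sign. Conditioning on these rows, as in [9], gives
$$\mathbb P(\text{circuit with }q(a)\le\rho)\le\binom n{s-1}\rho^{n-s+1}.\tag{9}$$
Combining (9), Erdős's inequality and (3) gives the following lemma.

**Lemma 9.** If $d\le n^C$ for a fixed $C$, then there is $\alpha_1>0$ such that the expected number of circuits of size at most $\alpha_1n$ in $M_{n,d}$ is $o(1)$.

For larger circuits we reduce modulo a random prime. Cramer's rule and Hadamard's inequality give $\sum_i|a_i|\le n^n$. Let $x\ge n^5$, and let $p$ be uniform among the primes in $[x,2x]$. There are at least $x/(3\log x)$ such primes. A nonzero integer $z$ with $|z|\le n^n$ is divisible by at most $n\log n/\log x$ of them. Thus
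$$\mathbb P(p\mid z)\le3n\log n/x.\tag{10}$$

**Proposition 10.** Fix $\alpha_1>0$.

(a) If $\alpha_1n\le s\le n-300\log n$, then $\Pi(n,s)\le e^{o(n)}W(n,s)$.

(b) If $0\le k\le300\log n$, then $\Pi(n,n-k)\le e^{-n(k+1)/3000}$.

*Proof.* Put $\ell=\lceil200\log n\rceil$. Let $\alpha_1n\le s\le m\le n$ and $e^{-s/400}\le\rho\le s^{-1/2}$. Let $\mathcal E_\rho$ be the event that the columns of $M_{n,s}$ form a circuit whose relation satisfies $\rho\le q(a)<(1+1/n)\rho$. We claim that
$$\mathbb P(\mathcal E_\rho)\le e^{o(n)}\rho^{n-\ell-m}W(m,s).\tag{11}$$

Take $x=n^5/\rho$. Apply (10) to the entries of $a$ and to the nonzero values of $\xi\cdot a$, and use Markov's inequality. For at least half of the primes $p\in[x,2x]$, we find that $p$ divides no entry of $a$ and $\rho\le q_p(a)\le(1+2/n)\rho$. Averaging over $p$ and taking a union bound, we obtain a deterministic prime $p\in[x,2x]$ with
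$$\mathbb P(\mathcal E_\rho)\le2e^2\rho^n\,\big|\{a\in(\mathbb F_p^\times)^s:q_p(a)\ge\rho\}\big|.$$

Here $p\le e^{s/300}$ and $n^5\le\rho p\le2n^5$. For any fixed $\varepsilon\in(0,1)$, Theorem 7 and Lemma 5 bound the last cardinality by
$$p^\ell\Big[\varepsilon^s(\rho\sqrt s)^{-s}+(1+\varepsilon)^m\rho^{-m}W(m,s-L)\Big].$$
Since $\rho\sqrt s\le1$, the first term in brackets is at most $\varepsilon^s\rho^{-m}s^{-m/2}$. This is at most $\rho^{-m}W(m,s)$ when $\varepsilon$ is small in terms of $\alpha_1$. Continuity of $G$ gives $W(m,s-L)=e^{o(n)}W(m,s)$. Also $p^\ell=e^{O(\log^2n)}\rho^{-\ell}$. As $\varepsilon$ is arbitrarily small, (11) follows.

By Erdős's inequality, $O(n^2)$ events $\mathcal E_\rho$ cover all circuits with $q(a)\ge e^{-s/400}$.

For (a), take $m=n-\ell$. Continuity of $G$ gives $W(m,s)=e^{o(n)}W(n,s)$. By (9), the circuits with $q(a)<e^{-s/400}$ contribute at most
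$$2^ne^{-s(n-s)/400}\le n^{-(3/4-o(1))n}=o(W(n,s)).$$

For (b), put $s=n-k$. Use (11) with $m=n$ for $\rho\ge e^{-s/2000}$, where $\rho^{-\ell}\le e^nn^{n/10}$. Use (9) for smaller values of $q(a)$. This gives
$$\Pi(n,s)\le n^{-n/3}+n^{k+1}e^{-s(k+1)/2000}\le e^{-n(k+1)/3000}.\qquad∎$$

*Proof of Theorem 1(a).* By Lemma 9, it suffices to exclude circuits of size $t\in[\alpha_1n,s]$.

Uniformly in this range, $d_*(n,t)\ge(1-o(1))d_*(n,s)$. If $s-t\le n/\sqrt{\log n}$, this follows from uniform continuity of $c_*$. Otherwise the ratio of the two powers of $n$ tends to infinity.

Proposition 10(a) now gives
$$\binom dt\Pi(n,t)\le e^{o(n)}\Big(\frac d{d_*(n,t)}\Big)^t\le e^{o(n)}(1-\varepsilon/2)^{\alpha_1n}.$$
Summing over $t$ finishes the proof. ∎

## 5. Above the threshold

In this section $\alpha_0n\le s\le n$ and $n^{1.4}\le d\le n^C$, where $\alpha_0$ and $C$ are fixed. Fix also $\gamma>0$.

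Call an integer vector $a$ *regular* if

- it has exactly $s$ nonzero entries, at least $\gamma s$ of which are $\pm1$;
- $\sum_xa_x^8\le s/\gamma$; and
- $\sum_xa_x$ is even.

Put $h=\lceil n/\sqrt{\log n}\rceil$. Two vectors *overlap* if their supports share more than $h$ coordinates. A tuple of regular vectors is *separated* if no two of its members overlap.

**Lemma 11.** Every regular vector $a$ satisfies
$$q(a)^n=w(a)\exp\Big(-\frac{n\sum_xa_x^4}{4\|a\|^4}+o(1)\Big)=e^{O(1)}w(a).\tag{12}$$
Fix $r$, let $(a^1,\dots,a^r)$ be separated, and put $Q=\prod_iq(a^i)$. Then
$$q(a^1,\dots,a^r)^n=Q^ne^{O(\Delta)+o(1)},\qquad\text{where }\Delta=\frac1n\sum_{i<j}(a^i\cdot a^j)^2.\tag{13}$$
Moreover, conditional on any values of $O(1)$ coordinates of $\xi$, the probability that all $\xi\cdot a^i$ vanish is at most $(1+o(1))Q$.

*Proof.* Put $u_x=(a^1_x,\dots,a^r_x)$ and $H=\sum_xu_xu_x^{\mathsf T}$, so that $H_{ij}=a^i\cdot a^j$. The $u_x$ are integer vectors with $\sum_x\|u_x\|^8=O(n)$.

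Call a coordinate *private* if it lies in exactly one of the supports, and *shared* if it lies in at least two. There are $o(n)$ shared coordinates, so Cauchy–Schwarz gives
$$\sum_{x\text{ shared}}\|u_x\|^4=o(n).\tag{14}$$
Thus $H_{ii}=\Theta(n)$, and $H_{ij}=o(n)$ for $i\ne j$.

Each $\xi\cdot a^i$ is even, so
$$q(a^1,\dots,a^r)=\int_{[-1/2,1/2]^r}\prod_x\cos(\pi t\cdot u_x)\,dt.$$
Each $a^i$ has at least $\gamma s/2$ private entries equal to $\pm1$. So the integrand has absolute value at most $e^{-cn\|t\|^2}$, and the region $\|t\|>n^{-1/2}\log n$ contributes $O(e^{-c\log^2n})$.

In the remaining region $\max_x|t\cdot u_x|=o(1)$. Taylor expansion of $\log\cos$ shows that the integrand there is
$$e^{-\pi^2t^{\mathsf T}Ht/2}\Big(1-\frac{\pi^4}{12}\sum_x(t\cdot u_x)^4+O(n^{-2}\log^8n)\Big).$$
Gaussian integration gives
$$q(a^1,\dots,a^r)=\frac{(2/\pi)^{r/2}}{\sqrt{\det H}}\Big(1-\frac14\sum_x(u_x^{\mathsf T}H^{-1}u_x)^2+o(1/n)\Big).$$
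The case $r=1$ gives (12). In general, (14) implies
$$\sum_x(u_x^{\mathsf T}H^{-1}u_x)^2=\sum_i\frac{\sum_x(a_x^i)^4}{\|a^i\|^4}+o(1/n),\qquad\det H=(1+O(\Delta/n))\prod_iH_{ii},$$
with $\Delta/n=o(1)$. This gives (13).

If $O(1)$ signs are fixed, the conditional probability is at most the integral of $\prod_x|\cos(\pi t\cdot u_x)|$ with those coordinates omitted. Omitting them changes $H$ by $O(n^{1/4})$. The same estimates show that this integral is $(1+o(1))Q$. ∎

In the counts below we identify $a$ with $-a$. Let $Y$ be the number of regular kernel vectors of $M_{n,d}$. Then
$$\lambda_n:=\mathbb EY=\frac12\binom ds\sum_{b\in\mathbb Z_*^s\text{ regular}}q(b)^n.\tag{15}$$

**Proposition 12.** If $\lambda_n\to\infty$, then whp $Y>0$. If $\lambda_n\to\lambda\in(0,\infty)$, then $Y$ converges in distribution to $\operatorname{Poisson}(\lambda)$.

*Proof.* Fix $r\ge1$. Let $Y_r$ count the ordered separated $r$-tuples of kernel vectors. Let $Y_r^*$ count such tuples $(a^1,\dots,a^r)$ together with a further regular kernel vector $a'\notin\{\pm a^1,\dots,\pm a^r\}$ that overlaps some $a^i$. We prove that
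$$\mathbb EY_r=(1+o(1))\lambda_n^r,\qquad\mathbb EY_r^*=o(\lambda_n^r+\lambda_n^{r+1}).\tag{16}$$

**Separated tuples.** Sample regular vectors $a^1,\dots,a^r\in\mathbb Z^d$ independently, with probabilities proportional to $q(a)^n$. Their supports are uniform $s$-subsets of $[d]$. A uniform $s$-subset meets a given set of size at most $rs$ in more than $h$ points with probability at most
$$\binom sh(rs/d)^h\le2^ne^{-n\sqrt{\log n}/3}.\tag{17}$$
So the sample is whp separated. By (13), $\mathbb EY_r/\lambda_n^r$ is the expectation of $\mathbf 1_{\text{separated}}\,e^{O(\Delta)+o(1)}$.

Condition on the absolute values of all entries of a separated sample. The signs are then independent and uniform. So $a^i\cdot a^j$ is a Rademacher sum, and its variance is $o(n)$ by (14). The subgaussian bound for such sums and Hölder's inequality give $\mathbb Ee^{C'\Delta}=1+o(1)$ for every fixed $C'>0$. By Jensen's inequality, also $\mathbb Ee^{-C'\Delta}=1+o(1)$. This proves the first part of (16).

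**Overlapping vectors.** Fix a separated tuple, put $Q=\prod_iq(a^i)$, and let $a'\notin\{\pm a^1,\dots,\pm a^r\}$ be regular.

All but $\gamma s/4$ entries of $a'$ have absolute value at most $(4/\gamma^2)^{1/8}$. Each $a^i$ has at least $\gamma s/2$ entries $\pm1$ that are private with respect to the tuple. By pigeonhole, there are an integer $c_i=O(1)$ and a set $J_i$ of $\Omega(n)$ such coordinates on which $a'=c_ia^i$. Put
$$v=a'-\sum_ic_ia^i,\qquad j=|\operatorname{supp}v|.$$
The vector $v$ vanishes on the disjoint sets $J_1,\dots,J_r$.

We claim that $v\ne0$. A combination $\sum_ic_ia^i$ with two nonzero coefficients has support of size at least $2s-o(n)>s$, so it is not $a'$. Also $a'=c_ia^i$ would force $c_i=\pm1$, because $a'$ has an entry $\pm1$, and this case was excluded.

The probability $q(a^1,\dots,a^r,a')$ equals $q(a^1,\dots,a^r,v)$. Expose $\xi$ outside $\bigcup_iJ_i$ first. Applying Erdős's inequality to $v$ and then on each $J_i$ bounds this probability by $O(j^{-1/2}n^{-r/2})=O(j^{-1/2}Q)$. For bounded $j$, condition instead on the signs in $\operatorname{supp}v$. The last assertion of Lemma 11 then gives the bound $(1/2+o(1))Q$. Hence, for a constant $C_1\ge1$,
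$$q(a^1,\dots,a^r,a')\le\min(2/3,\,C_1j^{-1/2})\,Q.\tag{18}$$

The entries of $v$ have absolute value at most $n$. After increasing $C_1$, at most $n^{C_1j}$ vectors $a'$ give any particular value of $j$. By (3) and (18), those with $j\le n/(16C_1)$ contribute $o(Q^n)$ to $\sum_{a'}q(a^1,\dots,a^r,a')^n$.

For larger $j$, the right side of (18) is $O(q(a')Q)$, because $q(a')=\Theta(n^{-1/2})$. By (17), the vectors $a'$ of this kind that overlap some $a^i$ contribute at most
$$e^{O(n)}e^{-n\sqrt{\log n}/3}\lambda_nQ^n=o(\lambda_nQ^n).$$
The sum of $Q^n$ over all separated tuples is at most $\lambda_n^r$. This proves the second part of (16).

**Conclusion.** We have $Y^2=Y+Y_2+Y_1^*$. If $\lambda_n\to\infty$, then $\mathbb EY^2\sim\lambda_n^2$, so whp $Y>0$.

Now suppose that $\lambda_n\to\lambda\in(0,\infty)$. Let $Y'$ count the regular kernel vectors that overlap no other one. Then
$$0\le Y-Y'\le Y_1^*,\qquad0\le Y_r-Y'(Y'-1)\cdots(Y'-r+1)\le Y_r^*.$$
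By (16), whp $Y=Y'$, and the $r$th factorial moment of $Y'$ tends to $\lambda^r$ for every $r$. This proves the Poisson limit. ∎

*Proof of Theorem 1(b).* By monotonicity in $d$, we may take $d=\lceil(1+\varepsilon)d_*(n,s)\rceil$. Passing to subsequences, we may assume that $s/n\to\bar\alpha\in(0,1]$. Fix $\beta$ with
$$\beta^{1/(2\bar\alpha)}Z(\beta)\ge(1+\varepsilon)^{-1/2}G(\bar\alpha).$$
For a small fixed $\gamma$, a sample from $\mu_{\beta'}^{\otimes s}$ is regular with probability at least $1/3$, uniformly for $\beta'\in[\beta,\beta+1/n]$. Restrict the integral (5) to this interval and use (12). This gives
$$\sum_{b\in\mathbb Z_*^s\text{ regular}}q(b)^n\ge e^{-o(n)}(1+\varepsilon)^{-s/2}W(n,s).$$
Since $\binom ds=e^{o(n)}(ed/s)^s$, (15) gives $\lambda_n\ge e^{-o(n)}(1+\varepsilon)^{s/2}\to\infty$. Now apply Proposition 12. ∎

## 6. The critical window

Let $\alpha=s/n\in[\alpha_0,1-\alpha_0]$, and abbreviate $W=W(n,s)$, $A=A(\alpha)$ and $d_*=d_*(n,s)$.

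By Lemma 6(ii), we can fix $\gamma$ so small that the non-regular vectors $b\in\mathbb Z_*^s$ with even sum have total weight $\sum w(b)=o(W)$. At $\beta=\beta_\alpha$ we have $m_4/(4\alpha m_2^2)=\alpha\beta^2m_4$. So Lemma 6 and (12) give
$$\frac12\sum_{b\in\mathbb Z_*^s\text{ regular}}q(b)^n=(1+o(1))AW.\tag{19}$$
We now show that all other relations are negligible.

**Proposition 13.** $\Pi(n,s)\le(1+o(1))AW$.

*Proof.* Apply (10) with $x=n^{10/\alpha_0}$. For all but an $o(1)$ fraction of the primes $p\in[x,2x]$, the relation of a given circuit yields $p-1$ kernel vectors in $(\mathbb F_p^\times)^s$. By averaging, some such prime satisfies
$$\Pi(n,s)\le\frac{1+o(1)}{p-1}\sum_{a\in(\mathbb F_p^\times)^s}q_p(a)^n.\tag{20}$$

**Step 1: reduction to tame witnesses.** The vectors with $q_p(a)<n/p$ contribute at most $p^s(n/p)^n\le n^{-9n}=o(W)$ to the sum.

Divide the other vectors into $O(n\log n)$ classes of the form $\rho\le q_p(a)<(1+1/n)\rho$. By (7), we may take $n/p\le\rho\le4/\sqrt s$. Apply Theorem 7 to each class, with a small fixed $\varepsilon$. The exceptional vectors contribute in total at most
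$$e^{O(\log^2n)}\varepsilon^s4^ns^{-n/2},$$
which is $o(W)$ if $\varepsilon$ is small enough.

Every other vector $a$ has a witness $b'\in\mathbb Z_*^{s-L}$, and
$$q_p(a)^n\le e\rho^n\le e(1+\varepsilon)^nw(b').$$
Define tameness using Lemma 6 for the interval $[\alpha_0/2,1-\alpha_0]$, and take $\varepsilon<\gamma_0/2$. By Lemma 6(i) and (4), the vectors with a non-tame witness contribute
$$O\big(p^{2L+1}(1+\varepsilon)^ne^{-\gamma_0n}W\big)=o(W).$$

Let $\mathcal T$ be the set of $b\in\mathbb Z_*^s$ with all $|b_i|<p/2$ that become tame after some $L$ coordinates are deleted. Each remaining vector $a$ is a multiple modulo $p$ of a member of $\mathcal T$. Since $\mathcal T=-\mathcal T$, (20) gives
$$\Pi(n,s)\le\frac{1+o(1)}2\sum_{b\in\mathcal T}q_p(b)^n+o(W).\tag{21}$$

**Step 2: vectors with a large entry.** For $b\in\mathcal T$, put
$$J=\{i:|b_i|\le n^{0.4}\},\qquad j=s-|J|,\qquad N=\|b_J\|^2.$$
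Tameness gives $j=O(n^{0.2})$ and $N=\Theta(n)$.

Use the first inequality of (6), with representatives $|t|<p/2$. If $|t|>p/(2n^{0.4})$, the entries $\pm1$ alone bound the product of cosines by $e^{-cn^{0.2}}$. For smaller $|t|$, the product over $J$ is at most $e^{-\pi^2Nt^2/(2p^2)}$. For $|y|<p/2$, Poisson summation gives
$$\frac1p\sum_{t\in\mathbb Z}e^{-\pi^2Nt^2/(2p^2)}\cos(2\pi ty/p)=\sqrt{\frac2{\pi N}}\big(e^{-2y^2/N}+O(e^{-n})\big).\tag{22}$$

Suppose that $j\ge1$, and let $y$ be an entry of $b$ outside $J$. Keep its factor in the product and use $|\cos\theta|\le\frac34+\frac14\cos2\theta$. By (22),
$$q_p(b)\le\sqrt{\frac2{\pi N}}\Big(\frac34+\frac14e^{-2y^2/N}+O(n^{-2})\Big)\le\sqrt{\frac2{\pi N}}\,(1-cn^{-0.2}).$$
Thus $q_p(b)^n\le e^{-cn^{0.8}}w(b_J)$. By Lemma 6 and (4), these vectors contribute at most
$$e^{-cn^{0.8}}\sum_{1\le j\le Cn^{0.2}}(Csp)^jW=o(W).$$

**Step 3: the remaining vectors.** If $j=0$, then $\sum_i|b_i|<p$, so $q_p(b)=q(b)$. This is zero unless $\sum_ib_i$ is even. Moreover, (22) with $y=0$ gives $q(b)^n\le(1+o(1))w(b)$. By the choice of $\gamma$, the non-regular vectors therefore contribute $o(W)$. Now (19) and (21) finish the proof. ∎

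*Proof of Theorem 2.* When $d=\Theta(d_*)$, we have $d\ge n^{3/2+c}$, and so $\binom ds\sim(d-s/2)^s/s!$. Therefore
$$\Lambda\sim\frac A{\sqrt{2\pi s}}\Big(\frac{d-s/2}{d_*}\Big)^s.$$
Thus (2) gives $\Lambda\to e^y$, and every positive finite limit is achieved by some choice of $d$. As $\Lambda$ is monotone in $d$, any such limit forces $d\sim d_*$.

Suppose that $\Lambda\to\lambda\in(0,\infty)$, and let $X$ count the circuits of size at most $s$. Apply Lemma 9, then Proposition 13 on the interval $[\alpha_1,1-\alpha_0]$, and then (4). The expected number of circuits of size less than $s$ is at most
$$o(1)+O(\Lambda)\sum_{j\ge1}(Cs/d)^j=o(1).$$
Hence $\mathbb EX=\binom ds\Pi(n,s)+o(1)\le\lambda+o(1)$.

By (15), (19) and Proposition 12, $Y$ converges to $\operatorname{Poisson}(\lambda)$. Whp there is no circuit of size less than $s$. On that event, the vectors counted by $Y$ are relations of distinct circuits, so $X\ge Y$. Thus $\min(X,Y)$ also converges to $\operatorname{Poisson}(\lambda)$, and Fatou's lemma gives $\liminf\mathbb E\min(X,Y)\ge\lambda$.

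It follows that $\mathbb EX\to\lambda$ and $\mathbb E(X-\min(X,Y))\to0$. The first limit proves (a). The second shows that whp $X=Y$, so that whp every circuit of size at most $s$ has a regular relation.

Fix $x\in\mathbb Z_*$ and $\eta>0$. By (12) and Lemma 6(ii), the expected number of regular kernel vectors in which the proportion of nonzero coefficients equal to $x$ differs from $\mu_{\beta_\alpha}(x)$ by more than $\eta$ is $o(1)$. This proves (b).

For (c), pass to a subsequence on which $\Lambda$ converges in $[0,\infty]$. Positive finite limits are covered by (b). The limits $0$ and $\infty$ follow from monotonicity in $d$, by comparison with (2) as $y\to\mp\infty$. ∎

## 7. Proof of Corollary 3

(a) By (1), $n-\operatorname{kr}\ge\lfloor\log_2(d/n)\rfloor$.

For $s=\lfloor n-300\log n\rfloor$ we have $d_*(n,s)\sim\lambda_cn^{3/2}$. So Theorem 1 shows that whp there is no circuit of size at most $s$. By Proposition 10(b), for $0\le k\le300\log n$ the expected number of circuits of size $n-k$ is at most
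$$(ed/n)^ne^{-n(k+1)/3000}.$$
The sum of these bounds over $k\ge10^4\log(d/n)$ is $o(1)$. Hence whp $n-\operatorname{kr}=O(\log(d/n))$.

(b) For fixed $x>0$ and $s=\lfloor n-xn/\log n\rfloor$, continuity of $c_*$ gives $d_*(n,s)\sim\lambda_ce^{x/2}n^{3/2}$. Apply Theorem 1 with $x$ on either side of $2\log(\lambda/\lambda_c)$.

(c) Write $\Lambda_s$ for the quantity in Theorem 2. For a small fixed $\alpha_0$, $\Lambda_s$ is exponentially small at $s=\lceil\alpha_0n\rceil$ and exponentially large at $s=\lfloor(1-2\alpha_0)n\rfloor$. In between, (4) gives $\Lambda_{s+1}/\Lambda_s=\Theta(d/n)\ge\sqrt n$.

Let $s_0$ be the least $s$ in this range with $\Lambda_s\ge n^{-1/4}$. Then $\Lambda_{s_0-1}\to0$ and $\Lambda_{s_0+1}\to\infty$. By Theorem 2(c), whp $\operatorname{kr}\in\{s_0-1,s_0\}$. ∎
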